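\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\newcommand{\rmd}{\mathrm{d}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\fra}{\mathfrak a}
\newcommand{\frq}{\mathfrak q}
\newcommand{\frk}{\mathfrak k}
\newcommand{\sess}{\sigma_{\rm ess}}
\newcommand{\dR}{\mathbb R}
\newcommand{\dN}{\mathbb N}
\newcommand{\cC}{\mathcal C}
\DeclareMathOperator{\sign}{sign}

\title[$\delta$-interactions on a cone: a short proof]{The spectrum of a $\delta$-interaction on a circular cone: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Behrndt, Exner and Lotoreichik proved that an attractive $\delta$-interaction of strength $\alpha$ on a circular cone in $\dR^3$ has essential spectrum $[-\alpha^2/4,+\infty)$ and infinitely many eigenvalues below it. We derive this theorem from one integration by parts along the normals of the cone. The argument also covers local deformations of the cone, and it gives an explicit upper bound for every eigenvalue which improves the original estimate.
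\end{abstract}

\maketitle

\section{Introduction}

Let $\alpha>0$ and $\theta\in(0,\pi/2)$, and let $(r,\varphi,z)$ be cylindrical coordinates in $\dR^3$. This note concerns the Schr\"odinger operator $-\Delta_{\alpha,\cC_\theta}$ with a $\delta$-interaction on the cone
\[
\cC_\theta:=\{z=r\cot\theta\},
\]
that is, the self-adjoint operator in $L^2(\dR^3)$ generated by the closed semibounded form
\begin{equation}\label{form}
\fra_{\alpha,\cC_\theta}[\psi]=\|\nabla\psi\|^2-\alpha\int_{\cC_\theta}|\psi|^2\,\rmd\sigma,
\qquad \psi\in H^1(\dR^3).
\end{equation}
Here $\|\cdot\|$ is the $L^2$-norm on $\dR^3$. We give a short proof of the following result of Behrndt, Exner and Lotoreichik \cite{BEL14a}.

\begin{thm*}
One has $\sess(-\Delta_{\alpha,\cC_\theta})=[-\alpha^2/4,+\infty)$, and the discrete spectrum of $-\Delta_{\alpha,\cC_\theta}$ is an infinite sequence of eigenvalues converging to $-\alpha^2/4$.
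\end{thm*}

Their eigenvalue estimate is recovered in a stronger form in Theorem~\ref{thm:disc}, and their extension to locally deformed cones in Theorem~\ref{thm:def}.

The proof in \cite{BEL14a} localises the problem to a neighbourhood of the cone. It uses Neumann bracketing, a spectral estimate from \cite{EY02} for a $\delta$-interaction on a long interval, and an asymptotic analysis of trial functions that are cut off in the normal direction. Later papers go further. The exact accumulation rate of the eigenvalues was found in \cite{LO16}, and the bottom of the essential spectrum was determined for more general cones in \cite{BP16}. Arbitrary smooth cross-sections are treated in \cite{OP18}, and regular potentials in \cite{EKP19}, again by means of tubular neighbourhoods and model operators on intervals. We do not reprove these later results.

Our proof needs no bracketing, no model operator and no normal cut-off of the trial functions. We localise these functions only in the distance $r$ from the axis. At fixed $r$ the normal coordinate $t$ runs through the whole real line. Hence the terms that are odd in $t$ drop out, and the energy can be computed exactly. The integration by parts behind this computation also gives a trace inequality with the optimal leading constant, which takes the place of bracketing.

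Several ingredients are borrowed. The coordinates $(s,t)$, the profile $e^{-\alpha|t|/2}$, the plane waves along the generators and the use of disjointly supported trial functions are as in \cite{BEL14a}. The factor $1-t\cos\theta/(2r)$ in Section~\ref{sec:disc} is the mean curvature correction used for Dirichlet layers in \cite{DEK01} and \cite[Section~5.2]{CEK04}. Deriving trace inequalities from the divergence theorem is classical, see \cite[Section~1.5]{G85}, and so is the use of $\sin(\kappa\ln r)$ for inverse-square potentials, cf.\ \cite{KS88}.

Apart from Weyl's criterion and the min-max principle, we use two standard facts. They hold when $\Sigma$ is the cone or one of the local deformations defined in Section~\ref{sec:disc}.
\begin{itemize}
\item[(A)] For each $\varepsilon>0$ there is a $C_\varepsilon$ such that
$\int_\Sigma|\psi|^2\,\rmd\sigma\le\varepsilon\|\nabla\psi\|^2+C_\varepsilon\|\psi\|^2$ on $H^1(\dR^3)$. This is why the form is closed, with form norm equivalent to the $H^1$-norm; see \cite{BEL14b,BEKS94}.
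\item[(B)] For each ball $B$ the restriction $H^1(\dR^3)\to L^2(B)$ and the trace map $H^1(\dR^3)\to L^2(\Sigma\cap B)$ are compact; see \cite[Chapter~2]{N12}.
\end{itemize}

\section{Essential spectrum of $-\Delta_{\alpha,\cC_\theta}$}\label{sec:ess}

We begin with some notation and the identity on which all the proofs rest. Fix a number $R\ge3/\alpha$ and put
\[
s:=r\sin\theta+z\cos\theta,\qquad t:=r\cos\theta-z\sin\theta,\qquad E:=e^{-\alpha|t|/2}.
\]
Then $\cC_\theta=\{t=0\}$ and $r=s\sin\theta+t\cos\theta$. Off the axis the vectors $\nabla s$ and $\nabla t$ are orthonormal, and $\partial_t:=\nabla t\cdot\nabla$ is the derivative in $t$ at fixed $s$ and $\varphi$. In particular $\partial_t r=\cos\theta$.

In the coordinates $(r,t,\varphi)$ the volume element is $r\,\rmd r\,\rmd t\,\rmd\varphi/\sin\theta$, and $t$ ranges over $\dR$. So for bounded, compactly supported $w$ and $m=0,1,2$,
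\begin{equation}\label{moments}
\int_{\dR^3}w(r)\,|t|^mE^2=M\,\frac{m!}{\alpha^m}\int_0^\infty w(r)\,r\,\rmd r,
\qquad M:=\frac{4\pi}{\alpha\sin\theta}.
\end{equation}
We work with the shifted sesquilinear form
\[
\frq[\psi,v]:=\fra_{\alpha,\cC_\theta}[\psi,v]+\frac{\alpha^2}{4}(\psi,v)_{L^2},
\qquad \frq[\psi]:=\frq[\psi,\psi].
\]

\begin{lem}\label{lem:parts}
If $F\in W^{1,1}(\dR^3)$ is Lipschitz and vanishes for $r\le R$, then
\begin{equation}\label{parts}
2\int_{\cC_\theta}F\,\rmd\sigma=-\int_{\dR^3}\sign(t)\Big(\partial_tF+\frac{\cos\theta}{r}F\Big).
\end{equation}
Consequently, if $\psi=Ef$ and $v$ are Lipschitz functions in $H^1(\dR^3)$ and $f$ vanishes for $r\le R$, then
\begin{equation}\label{subst}
\frq[\psi,v]=\int_{\dR^3}E\,\Big[\nabla f\cdot\nabla\overline v
+\frac\alpha2\sign(t)\Big(\partial_tf+\frac{\cos\theta}{r}f\Big)\overline v\Big].
\end{equation}
\end{lem}

\begin{proof}
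In the coordinates $(s,t,\varphi)$ the volume element is $r\,\rmd s\,\rmd t\,\rmd\varphi$, and $\rmd\sigma=r\,\rmd s\,\rmd\varphi$. Extend $rF$ by zero to all $(s,t)\in\dR^2$. For almost every $(s,\varphi)$ the function $t\mapsto rF$ belongs to $W^{1,1}(\dR)$, so
\[
2\,(rF)\big|_{t=0}=-\int_\dR\sign(t)\,\partial_t(rF)\,\rmd t
=-\int_\dR\sign(t)\,(r\,\partial_tF+F\cos\theta)\,\rmd t .
\]
Integration over $s$ and $\varphi$ gives \eqref{parts}. For $F=\psi\overline v$ this yields
\[
\frq[\psi,v]=\int_{\dR^3}\Big[\nabla\psi\cdot\nabla\overline v+\frac{\alpha^2}{4}\psi\overline v
+\frac\alpha2\sign(t)\Big(\psi\,\partial_t\overline v+\overline v\,\partial_t\psi+\frac{\cos\theta}{r}\psi\overline v\Big)\Big].
\]
Inserting $\nabla\psi=E\nabla f-\frac\alpha2\sign(t)\,\psi\nabla t$ we obtain \eqref{subst}.
\end{proof}

\begin{thm}\label{thm:ess}
For all $\alpha>0$ and $\theta\in(0,\pi/2)$,
\[
\sess(-\Delta_{\alpha,\cC_\theta})=[-\alpha^2/4,+\infty).
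\]
\end{thm}

\begin{proof}
\emph{Step 1: the inclusion $\supseteq$.}
Fix $p\in\dR$ and a nonzero $\chi\in C_0^\infty(1,2)$. For $n\ge R$ put $f_n:=\chi(r/n)e^{\rmi ps}$ and $\psi_n:=Ef_n$. Integrating the first term of \eqref{subst} by parts, we get $\frq[\psi_n,v]=(w_n,v)_{L^2}$ for all $v\in C_0^\infty(\dR^3)$, where
\[
w_n:=E\,\Big[-\Delta f_n+\alpha\sign(t)\Big(\partial_tf_n+\frac{\cos\theta}{2r}f_n\Big)\Big]\in L^2(\dR^3).
\]
By (A) such $v$ form a core of $\frq$. Hence $\psi_n$ lies in the operator domain and $(-\Delta_{\alpha,\cC_\theta}+\alpha^2/4)\psi_n=w_n$.

Both $\psi_n$ and $w_n$ vanish outside the shell $n<r<2n$. In this shell $1/r$ and the gradient and Laplacian of $\chi(r/n)$ are $O(1/n)$, while
\[
\partial_te^{\rmi ps}=0,\qquad -\Delta e^{\rmi ps}=\Big(p^2-\frac{\rmi p\sin\theta}{r}\Big)e^{\rmi ps}.
\]
Thus $|w_n-p^2\psi_n|\le CE/n$ with $C$ independent of $n$. By \eqref{moments} the norm $\|w_n-p^2\psi_n\|$ stays bounded, whereas $\|\psi_n\|=cn$ with a constant $c>0$. So $p^2-\alpha^2/4$ belongs to the spectrum. These points fill the half-line $[-\alpha^2/4,+\infty)$, which has no isolated points and therefore lies in the essential spectrum.

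\smallskip
\noindent\emph{Step 2: the inclusion $\subseteq$.}
Let $\rho:=\sqrt{r^2+z^2}$. Put $\eta:=0$ for $r\le R$ and
\[
\eta:=\min\Big\{1,\frac{2(r-R)}{\rho\sin\theta}\Big\}\qquad\text{for } r>R.
\]
On the cone $\rho\sin\theta=r$, so $\eta=1$ on $\cC_\theta\cap\{r\ge2R\}$. The function $V:=\frac12(|\nabla\eta|+\eta/r)$ vanishes for $r<R$ and satisfies $V\le3/(\rho\sin\theta)$. It is therefore bounded and tends to zero at infinity. Applying \eqref{parts} to $F=\eta|\psi|^2$ we find
\begin{equation}\label{trace}
\int_{\cC_\theta}|\psi|^2\,\rmd\sigma\le\|\psi\|\,\|\nabla\psi\|+\frk[\psi],
\qquad
\frk[\psi]:=\int_{\dR^3}V|\psi|^2+\int_{\cC_\theta\cap\{r\le2R\}}|\psi|^2\,\rmd\sigma,
\end{equation}
first for $\psi\in C_0^\infty(\dR^3)$ and then, by density, for $\psi\in H^1(\dR^3)$. Since $\alpha\|\psi\|\,\|\nabla\psi\|\le\|\nabla\psi\|^2+\frac{\alpha^2}{4}\|\psi\|^2$, it follows that $\frq[\psi]\ge-\alpha\,\frk[\psi]$.

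Now let $\lambda\in\sess(-\Delta_{\alpha,\cC_\theta})$. By Weyl's criterion there are unit vectors $u_n$ in the operator domain which tend weakly to zero and satisfy $\|(-\Delta_{\alpha,\cC_\theta}-\lambda)u_n\|\to0$. Then $\frq[u_n]\to\lambda+\alpha^2/4$. By (A) the sequence is bounded in $H^1(\dR^3)$, so it tends weakly to zero there as well. By (B) and the decay of $V$ we have $\frk[u_n]\to0$. Hence $\lambda+\alpha^2/4\ge0$.
\end{proof}

\section{Discrete spectrum of $-\Delta_{\alpha,\cC_\theta}$}\label{sec:disc}

It remains to find subspaces of arbitrarily large dimension on which $\frq$ is negative. The next lemma reduces this to a problem in one variable. The term $-h^2$ in it is an attractive inverse-square potential, and it produces the eigenvalues.

\begin{lem}\label{lem:exact}
Let $g=g(r)$ be a real, compactly supported Lipschitz function on $(0,\infty)$ which vanishes for $r\le R$. Put
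\[
h:=-\frac{\cos\theta}{2r}\,g,\qquad
\psi:=(g+th)E=g(r)\Big(1-\frac{t\cos\theta}{2r}\Big)e^{-\alpha|t|/2}.
\]
Then $\psi\in H^1(\dR^3)$ and
\begin{equation}\label{exact}
\frq[\psi]=M\int_0^\infty\Big(g'^2-h^2+\frac{2h'^2}{\alpha^2}\Big)r\,\rmd r,
\qquad
\|\psi\|^2=M\int_0^\infty\Big(g^2+\frac{2h^2}{\alpha^2}\Big)r\,\rmd r.
\end{equation}
\end{lem}

\begin{proof}
The function $\psi$ is Lipschitz, and it belongs to $H^1(\dR^3)$ by \eqref{moments}. Put $f:=g+th$ and take $v=\psi$ in \eqref{subst}. The two terms containing $f\partial_tf$ cancel, which leaves
\[
\frq[\psi]=\int_{\dR^3}E^2\Big(|\nabla f|^2+\frac{\alpha\cos\theta}{2r}\sign(t)f^2\Big).
\]
Here $\nabla f=(g'+th')\nabla r+h\nabla t$ and $\nabla r\cdot\nabla t=\cos\theta$. Terms that are odd in $t$ at fixed $r$ integrate to zero, and the even part of the bracket is
\[
g'^2+t^2h'^2+2g'h\cos\theta+h^2-2\alpha|t|h^2 .
\]
By \eqref{moments} we may replace $|t|$ by $1/\alpha$ and $t^2$ by $2/\alpha^2$. The third term contributes nothing, because $2rg'h\cos\theta=-\frac12(g^2)'\cos^2\theta$. This proves the first formula. The second follows in the same way, as the even part of $f^2$ is $g^2+t^2h^2$.
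\end{proof}

\begin{thm}\label{thm:disc}
For all $\alpha>0$ and $\theta\in(0,\pi/2)$ the operator $-\Delta_{\alpha,\cC_\theta}$ has infinitely many eigenvalues $\lambda_1\le\lambda_2\le\dots$ below $-\alpha^2/4$, counted with multiplicity. They converge to $-\alpha^2/4$, and for any $R\ge3/\alpha$,
\begin{equation}\label{bound}
\lambda_k\le-\frac{\alpha^2}{4}-\frac{\cos^2\theta}{16R^2}\exp\Big(-\frac{8\pi k}{\cos\theta}\Big),
\qquad k\in\dN.
\end{equation}
In particular, the estimate of \cite{BEL14a},
\begin{equation}\label{old}
\lambda_k\le-\frac{\alpha^2}{4}-\frac{\gamma(\theta)}{n_k^4},
\qquad n_1:=N,\quad n_{k+1}:=n_k^2+n_k,
\end{equation}
holds with $\gamma(\theta)=\frac1{16}\cos^2\theta$ and every integer $N\ge\max\{R,e^{4\pi/\cos\theta}\}$.
\end{thm}

\begin{proof}
Put $\kappa:=\frac14\cos\theta$, $y:=\kappa\ln(r/R)$ and $R_j:=Re^{\pi j/\kappa}$. For $j\ge1$ let $\psi_j$ be the function of Lemma~\ref{lem:exact} with $g=\sin y$ for $R_{j-1}\le r\le R_j$ and $g=0$ otherwise. Inside this interval
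\[
g'=\frac{\kappa\cos y}{r},\qquad h=-\frac{2\kappa\sin y}{r},\qquad
h'=\frac{2\kappa(\sin y-\kappa\cos y)}{r^2},\qquad r\,\rmd r=\frac{r^2}{\kappa}\,\rmd y .
\]
Since $\alpha^2r^2\ge9>8(1+\kappa^2)$, the formulae \eqref{exact} give
\begin{align*}
\frq[\psi_j]&=M\kappa\int_{(j-1)\pi}^{j\pi}\Big(\cos^2y-4\sin^2y+\frac{8(\sin y-\kappa\cos y)^2}{\alpha^2r^2}\Big)\rmd y\\
&\le\frac{\pi M\kappa}{2}\Big(1-4+\frac{8(1+\kappa^2)}{9}\Big)\le-\pi M\kappa,\\
\|\psi_j\|^2&=\frac M\kappa\int_{(j-1)\pi}^{j\pi}\Big(r^2+\frac{8\kappa^2}{\alpha^2}\Big)\sin^2y\,\rmd y
\le\frac{\pi MR_j^2}{\kappa}.
\end{align*}
Hence $\frq[\psi_j]\le-\kappa^2R_j^{-2}\|\psi_j\|^2$.

Each $\psi_j$ vanishes outside the shell $R_{j-1}<r<R_j$. These shells are disjoint, so the $\psi_j$ are orthogonal both in $L^2(\dR^3)$ and with respect to $\frq$. Thus $\frq[\psi]\le-\kappa^2R_k^{-2}\|\psi\|^2$ on the $k$-dimensional span of $\psi_1,\dots,\psi_k$. By Theorem~\ref{thm:ess} and the min-max principle there are at least $k$ eigenvalues below $-\alpha^2/4$, and $\lambda_k\le-\alpha^2/4-\kappa^2R_k^{-2}$. As $k$ is arbitrary, the discrete spectrum is infinite and \eqref{bound} holds. The limit of the $\lambda_k$ lies in the essential spectrum, so it equals $-\alpha^2/4$.

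Finally, $n_k\ge N^k$ by induction. Therefore $R_k\le N^{k+1}\le n_k^2$, which gives \eqref{old}.
\end{proof}

The bound \eqref{bound} is exponential in $k$, whereas \eqref{old} is doubly exponential. Exponential decay is the true behaviour, but our constant is not optimal: by \cite{LO16}, $\ln(-\alpha^2/4-\lambda_k)\sim-4\pi k\tan\theta$ as $k\to\infty$.

Following \cite{BEL14a}, we call a surface $\Sigma$ a \emph{local deformation} of $\cC_\theta$ if it agrees with $\cC_\theta$ outside a compact set $K$ and divides $\dR^3$ into two unbounded Lipschitz domains. The operator $-\Delta_{\alpha,\Sigma}$ is defined by \eqref{form} with $\Sigma$ in place of $\cC_\theta$.

\begin{thm}\label{thm:def}
Let $\Sigma$ be a local deformation of $\cC_\theta$, and choose $R\ge3/\alpha$ with $K\subset\{r<R\}$. Then $\sess(-\Delta_{\alpha,\Sigma})=[-\alpha^2/4,+\infty)$, and $-\Delta_{\alpha,\Sigma}$ has infinitely many eigenvalues below $-\alpha^2/4$. They converge to $-\alpha^2/4$ and satisfy \eqref{bound} and \eqref{old} with this $R$.
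\end{thm}

\begin{proof}
The function $F$ in Lemma~\ref{lem:parts} vanishes on $K$, so that lemma holds with $\Sigma$ in place of $\cC_\theta$. Apart from the lemma and the facts (A) and (B), the surface entered only in Step~2 of the proof of Theorem~\ref{thm:ess}. There we used that $\eta=1$ on its part in $\{r\ge2R\}$ and that its part in $\{r\le2R\}$ is bounded. Both statements are true for $\Sigma$, so all the proofs apply unchanged.
\end{proof}

\begin{thebibliography}{BEKS94}

\bibitem[BEL14a]{BEL14a}
J.~Behrndt, P.~Exner, and V.~Lotoreichik,
Schr\"odinger operators with $\delta$-interactions supported on conical surfaces,
\textit{J.\ Phys.\ A} \textbf{47} (2014), 355202; arXiv:1404.1764.

\bibitem[BEL14b]{BEL14b}
J.~Behrndt, P.~Exner, and V.~Lotoreichik,
Schr\"odinger operators with $\delta$- and $\delta'$-interactions on Lipschitz surfaces and chromatic numbers of associated partitions,
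\textit{Rev.\ Math.\ Phys.} \textbf{26} (2014), 1450015; arXiv:1307.0074.

\bibitem[BEKS94]{BEKS94}
J.\,F.~Brasche, P.~Exner, Yu.\,A.~Kuperin, and P.~\v{S}eba,
Schr\"odinger operators with singular interactions,
\textit{J.\ Math.\ Anal.\ Appl.} \textbf{184} (1994), 112--139.

\bibitem[BP16]{BP16}
V.~Bruneau and N.~Popoff,
On the negative spectrum of the Robin Laplacian in corner domains,
\textit{Anal.\ PDE} \textbf{9} (2016), 1259--1283; arXiv:1511.08155.

\bibitem[CEK04]{CEK04}
G.~Carron, P.~Exner, and D.~Krej\v{c}i\v{r}\'{\i}k,
Topologically non-trivial quantum layers,
\textit{J.\ Math.\ Phys.} \textbf{45} (2004), 774--784; arXiv:math-ph/0302025.

\bibitem[DEK01]{DEK01}
P.~Duclos, P.~Exner, and D.~Krej\v{c}i\v{r}\'{\i}k,
Bound states in curved quantum layers,
\textit{Comm.\ Math.\ Phys.} \textbf{223} (2001), 13--28.

\bibitem[EKP19]{EKP19}
S.~Egger, J.~Kerner, and K.~Pankrashkin,
Attractive conical surfaces create infinitely many bound states,
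arXiv:1908.02554.

\bibitem[EY02]{EY02}
P.~Exner and K.~Yoshitomi,
Asymptotics of eigenvalues of the Schr\"odinger operator with a strong $\delta$-interaction on a loop,
\textit{J.\ Geom.\ Phys.} \textbf{41} (2002), 344--358.

\bibitem[G85]{G85}
P.~Grisvard,
\textit{Elliptic Problems in Nonsmooth Domains}, Pitman, Boston, 1985.

\bibitem[KS88]{KS88}
W.~Kirsch and B.~Simon,
Corrections to the classical behavior of the number of bound states of Schr\"odinger operators,
\textit{Ann.\ Physics} \textbf{183} (1988), 122--130.

\bibitem[LO16]{LO16}
V.~Lotoreichik and T.~Ourmi\`eres-Bonafos,
On the bound states of Schr\"odinger operators with $\delta$-interactions on conical surfaces,
\textit{Comm.\ Partial Differential Equations} \textbf{41} (2016), 999--1028; arXiv:1510.05623.

\bibitem[N12]{N12}
J.~Ne\v{c}as,
\textit{Direct Methods in the Theory of Elliptic Equations}, Springer, Heidelberg, 2012.

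\bibitem[OP18]{OP18}
T.~Ourmi\`eres-Bonafos and K.~Pankrashkin,
Discrete spectrum of interactions concentrated near conical surfaces,
\textit{Appl.\ Anal.} \textbf{97} (2018), 1628--1649; arXiv:1612.01798.

\end{thebibliography}
\end{document}
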